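\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\kc}{{\cal C}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\SSp}{{\rm Sp}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\Large\bf A direct proof of Huybrechts' finiteness theorem}
\smallskip
\centerline{\Large\bf for compact hyperk\"ahler manifolds}

\bigskip
\bigskip
\bigskip

Let $M$ be a compact hyperk\"ahler manifold of real dimension $4n$, that is, a
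compact manifold with a metric whose holonomy group equals $\SSp(n)$. Put
$$F_M(\alpha):=\int_Mp_1(M)\,\alpha^{2n-2},\qquad\alpha\in H^2(M).$$
Huybrechts showed in \cite{H3} that this polynomial leaves only finitely many
possibilities for $M$.

\bigskip

{\bf Theorem \ref{main}} --- {\it Fix $n\geq1$, an abelian group $H$ and a
homogeneous polynomial $F$ of degree $2n-2$ on $H$. The compact hyperk\"ahler
manifolds $M$ of dimension $4n$ with $(H^2(M,\IZ),F_M)\cong(H,F)$ form finitely
many diffeomorphism types. The associated complex manifolds form finitely many
deformation types.}

\bigskip

His plan is to deform to a polarized manifold of bounded degree and then to
apply the theorem of Koll\'ar and Matsusaka. Three substantial results on
hyperk\"ahler manifolds are quoted along the way. The deformation comes from
the surjectivity of the period map \cite{H1}. The polarization comes from the
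projectivity criterion, which is deduced in \cite{H2} from the
Demailly--P\u aun theorem, a limit argument for currents and the theorem of
Bonavero and Ji--Shiffman. The bound on the degree comes from the
Hitchin--Sawon formula, which is deduced in \cite{HS} from the wheeling theorem
in graph homology.

This note keeps the plan and uses none of the three results. The first two are
replaced by two hyperk\"ahler rotations with one small deformation in between.
These turn a prescribed positive class into a K\"ahler class, so that Kodaira's
embedding theorem applies. The third is replaced by an identity that involves
only four copies of the curvature tensor, whatever the dimension, and can
therefore be checked by hand.

\bigskip

{\bf Theorem \ref{identity}} --- {\it If $n\geq2$ and $\alpha$ is a K\"ahler
class, then}
$$(2n-3)\int_M\alpha^{2n}\cdot\int_M(9p_1^2-8p_2)\,\alpha^{2n-4}
=5(2n-1)\,F_M(\alpha)^2.$$

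\bigskip

For integral $\alpha$ the second integral is a positive integer, and so
$\int_M\alpha^{2n}\leq15F_M(\alpha)^2$. That this integer depends on $\alpha$
does no harm. This is why there is no need to go up to a characteristic number
of $M$, which is what the wheeling theorem is used for in \cite{HS}.

Apart from textbook material we quote four theorems: local Torelli, and those of
Yau, Demailly--P\u aun and Koll\'ar--Matsusaka. All four also enter the original
proof. Everything else is proved below.

The two intermediate statements are known, and only the route to the finiteness
theorem is claimed as new. The identity is the Hitchin--Sawon formula when
$n=2$. In general it is \cite[Cor.\ 2.6]{BS}, where it is extracted from
Nieper's extension \cite{N} of that formula. Our computation is a low degree
case of the calculus of Rozansky--Witten \cite{RW} and Kapranov \cite{Kap},
written without graphs; for the corresponding graph relations see \cite{S}.
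That positive classes become K\"ahler on a deformation is part of
\cite[Thm.\ 1.1]{AV}. Amerik and Verbitsky obtain this from the global Torelli
theorem and their description of the K\"ahler cone, and our last rotation is
also the last step of their argument.

Later variants of the finiteness theorem are surveyed in \cite{Kam}. For
$b_2\geq5$, finiteness in each dimension with no further hypothesis follows from
\cite{EFGMS} and the recent preprints \cite{EM,O} on the SYZ conjecture, see
\cite[Cor.\ 1.3]{EM}. That approach is much deeper and does not cover
$b_2=3,4$.


\section{The results we quote}\label{quoted}

Throughout, $X=(M,I)$ is an irreducible holomorphic symplectic manifold of
complex dimension $2n$. Thus $X$ is compact, K\"ahler and simply connected, and
$H^0(X,\Omega^2_X)$ is spanned by a symplectic form $\sigma$. Let
$P_I\subset H^2(M,\IR)$ be the plane spanned by the real and imaginary parts of
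$\sigma$. We orient $M$ by $I$. The other orientation would only change the sign
of $F_M$. Deformations of $X$ are regarded as complex structures on $M$.

\begin{theorem}{\bf \cite[\S8, Thm.\ 5]{B}}\label{torelli} ---
There is a primitive integral quadratic form $q$ on $H^2(M,\IZ)$, of signature
$(3,b_2-3)$ and invariant under deformation. It is positive on $P_I$ and on
K\"ahler classes, and $H^{1,1}(X,\IR)=P_I^\perp$. Small deformations of $X$ are
irreducible holomorphic symplectic, and the classes of their symplectic forms
fill a neighbourhood of $[\sigma]$ in the quadric
$Q=\{q=0\}\subset\IP(H^2(M,\IC))$.
\end{theorem}

A hyperk\"ahler metric $g$ has a sphere of compatible complex structures. They
are irreducible holomorphic symplectic \cite[Prop.\ 4]{B} and are the fibres of
the twistor family \cite{HKLR}, hence deformation equivalent. Passing from one
of them to another is called a {\it rotation}. If $I,J,K$ is a quaternionic
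triple, with K\"ahler forms $\omega_I,\omega_J,\omega_K$, then
$\omega_J+i\omega_K$ is a parallel holomorphic symplectic form for $I$. Let
$W_g\subset H^2(M,\IR)$ be the three-dimensional space spanned by these K\"ahler
forms. Letting ${\rm SO}(3)$ act on the triple, one sees:
\begin{quote}
{\it By a rotation one can make any given non-zero class in $W_g$ K\"ahler. By a
rotation one can also make $P_I$ equal to any given plane in $W_g$.}
\end{quote}

\begin{theorem}{\bf \cite{Y}, \cite[Prop.\ 4]{B}}\label{yau} ---
Every K\"ahler class $\kappa$ on $X$ is the class of a hyperk\"ahler metric $g$
compatible with $I$. For this metric $W_g=P_I\oplus\IR\kappa$.
\end{theorem}

For a Ricci-flat K\"ahler metric, $\int c_2\,\kappa^{2n-2}$ is a positive multiple
of the squared $L^2$-norm of the curvature \cite[p.\ 80]{Be}. Since $g$ is not
flat and $p_1=-2c_2$, it follows that
\begin{equation}\label{nonzero}
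F_M(\kappa)\ne0\quad\mbox{for every K\"ahler class }\kappa.
\end{equation}

The other two theorems are not specific to hyperk\"ahler manifolds.

\begin{theorem}{\bf \cite[Thm.\ 0.1]{DP}}\label{dp} ---
On a compact K\"ahler manifold, consider the set of real $(1,1)$-classes $x$
with $\int_Yx^{\dim Y}>0$ for all irreducible analytic subsets $Y$. The K\"ahler
cone is one of its connected components.
\end{theorem}

\begin{theorem}{\bf \cite[Thm.\ 3]{KM}}\label{km} ---
Given integers $d,v,k$, the $d$-dimensional projective manifolds carrying an
ample line bundle $L$ with $L^d=v$ and $K\cdot L^{d-1}=k$ form finitely many
deformation types.
\end{theorem}

In our case the canonical class $K$ vanishes, so only $L^{2n}$ has to be bounded.


\section{Making a given class K\"ahler}\label{rotate}

The goal of this section is the following statement.

\begin{proposition}\label{kahler}---
If $\alpha\in H^2(M,\IR)$ satisfies $q(\alpha)>0$, then $\alpha$ is a K\"ahler
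class on an irreducible holomorphic symplectic deformation of $X$.
\end{proposition}

Call $X$ {\it generic} if every homogeneous polynomial on $H^2(M)$ with rational
coefficients that vanishes at $\sigma$ is divisible by $q$. The form $q$ is
non-degenerate of rank at least three, hence irreducible over $\IC$. So a
polynomial that is not divisible by $q$ has a nowhere dense zero set in $Q$.
There are countably many rational polynomials. By Baire's theorem and
Thm.\ \ref{torelli}, $X$ has generic deformations whose plane $P$ is arbitrarily
close to $P_I$.

The first lemma is a form of Fujiki's relations \cite{F}. The idea of proving
them by divisibility by $q$ goes back to \cite{B,Bo}.

\begin{lemma}\label{fujiki}---
Let $X$ be generic, let $\gamma$ be a rational class of type $(2n-d,2n-d)$, and
put $f(x)=\int_M\gamma x^d$ for $x\in H^2(M,\IC)$. If $f\ne0$, then $d$ is even
and $f=c\,q^{d/2}$ with $c\in\IQ^*$.
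\end{lemma}

\prf Write $f=q^mh$, where $h$ is rational, homogeneous and not divisible by
$q$. Then $h(\sigma)\ne0$. Moreover
$q(\sigma+t\bar\sigma)=t\,q(\sigma+\bar\sigma)$ and $q(\sigma+\bar\sigma)>0$.
Hence the coefficient of $t^m$ in $f(\sigma+t\bar\sigma)$ is not zero. This
coefficient is $\binom dm\int_M\gamma\,\sigma^{d-m}\bar\sigma^m$, so comparing
types gives $d=2m$. Thus $h$ is constant.\qed

\bigskip

Apply this to $\gamma=p_1$ on a generic deformation. In view of (\ref{nonzero})
we get, for every $X$,
\begin{equation}\label{Fq}
F_M=c\,q^{n-1}\quad\mbox{with }c\in\IQ^*.
\end{equation}
The second lemma, with its short proof, is due to Huybrechts \cite{H2}. It is the
only step in the proof of the projectivity criterion that we retain.

\begin{lemma}\label{cone}---
If $X$ is generic and $\kappa\in H^{1,1}(X,\IR)$ satisfies $q(\kappa)>0$, then
$\kappa$ or $-\kappa$ is a K\"ahler class.
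\end{lemma}

\prf On $H^{1,1}(X,\IR)$ the form $q$ has signature $(1,b_2-3)$. So the set where
it is positive is $\kc\cup-\kc$, with $\kc$ connected and containing a K\"ahler
class $\omega$. Let $Y$ be an irreducible analytic subset of dimension $d$. As
$\int_Y\omega^d>0$, Lemma \ref{fujiki} for $\gamma=[Y]$ gives
$\int_Yx^d=c\,q(x)^{d/2}$ with $c>0$. This is positive for all $x\in\kc$. By
Thm.\ \ref{dp}, $\kc$ is contained in the K\"ahler cone.\qed

\bigskip

{\it Proof of Prop.\ \ref{kahler}.} We change the complex structure three times
and keep calling it $I$.

Choose a hyperk\"ahler metric $g$ on $X$. The space $W_g\cap\alpha^\perp$
contains a plane, so after a rotation $P_I$ is orthogonal to $\alpha$. Then
$W=P_I+\IR\alpha$ is three-dimensional and positive definite.

This property of $W$ is an open condition on $P_I$. After a small deformation it
therefore still holds, and $X$ is generic. Write $W=P_I\oplus\IR\kappa$ with
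$\kappa$ orthogonal to $P_I$. Then $\kappa$ has type $(1,1)$ and $q(\kappa)>0$.
By Lemma \ref{cone} we may choose its sign so that it is K\"ahler.

Thm.\ \ref{yau} now provides a hyperk\"ahler metric $g'$ with $W_{g'}=W$. Since
$\alpha\in W$, a rotation for $g'$ makes $\alpha$ K\"ahler.\qed


\section{Using the Bianchi identities}\label{bianchi}

\begin{theorem}\label{identity}---
If $n\geq2$ and $\alpha$ is a K\"ahler class on $X$, then
$$(2n-3)\int_M\alpha^{2n}\cdot\int_M(9p_1^2-8p_2)\,\alpha^{2n-4}
=5(2n-1)\,F_M(\alpha)^2.$$
\end{theorem}

Take a hyperk\"ahler metric $g$ with $\alpha\in W_g$. A rotation affects neither
side of the equation. So for the proof we may assume instead that
$\alpha\in P_I$, and scale $\sigma$ so that $\alpha=[\sigma+\bar\sigma]$. Write
$\sigma_k=\sigma^k/k!$.

Let $\nabla$ be the Levi-Civita connection on the holomorphic tangent bundle $T$
and let $R=\frac i{2\pi}\nabla^2$. By Chern--Weil theory, $\tr R^2$ represents
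$p_1$ and $\tr R^4$ represents $p_1^2-2p_2$. Hence
\begin{equation}\label{cw}
\Phi:=5(\tr R^2)^2+4\tr R^4\quad\mbox{represents}\quad9p_1^2-8p_2.
\end{equation}

Let $(e_a)$ be a local holomorphic frame of $T$ with dual coframe $(\theta^a)$,
and define a second frame $(e^a)$ of $T$ by $\sigma(e_a,e^b)=\delta_a^b$. An
upper index on a tensor means that $e^a$ is inserted in place of $e_a$, and
repeated indices are summed. Thus $v=\sigma(v,e^a)e_a$ for $v\in T$, and
$\tr B=\sigma(Be_a,e^a)$ for $B\in{\rm End}(T)$. For $x\in T$ let
$A(x)=\iota_xR$, a $(0,1)$-form with values in ${\rm End}(T)$. Then
$R=\theta^a\wedge A_a$. We omit wedge signs from now on and use three rules.
\begin{itemize}
\item[(a)] $\sigma(A(x)y,z)$ is symmetric in $x,y,z$. Symmetry in $x,y$ is the
first Bianchi identity, and symmetry in $y,z$ holds because $\sigma$ is parallel.
\item[(b)] Exchanging the upper and the lower position of a summation index
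changes the sign, because $e_a\otimes e^a=-e^a\otimes e_a$.
\item[(c)] In the trace of a product of an even number of $A$'s, moving the last
factor to the front changes the sign, because one-forms anticommute.
\end{itemize}
Define
$$C=A_aA^a,\qquad\tau=\tr C,\qquad u=\tr(C^2),\qquad w=\tr(A_aA_bA^aA^b).$$
These do not depend on the frame. The form $\tau$ has type $(0,2)$, and $u,w$
have type $(0,4)$. By (c) and (b),
\begin{equation}\label{nested}
\tr(A_aA_bA^bA^a)=-\tr(A^aA_aC)=u.
\end{equation}

\begin{lemma}\label{algebra}---
One has $(\tr R^2)\,\sigma_{n-1}=-\tau\,\sigma_n$ and
$$(\tr R^4)\,\sigma_{n-2}=(2u-w)\,\sigma_n,\qquad
(\tr R^2)^2\,\sigma_{n-2}=(\tau^2-2u)\,\sigma_n.$$
\end{lemma}

\prf For tensors $\phi$ and $\psi$ with values in forms of even degree,
\begin{align*}
\phi_{ab}\,\theta^a\theta^b\,\sigma_{n-1}&=\phi_a{}^a\,\sigma_n,\\
\psi_{abcd}\,\theta^a\theta^b\theta^c\theta^d\,\sigma_{n-2}
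&=(\psi_a{}^a{}_b{}^b-\psi_{ab}{}^{ab}+\psi_{ab}{}^{ba})\,\sigma_n.
\end{align*}
One sees this in a frame with $\sigma=\sum_i\theta^{2i-1}\theta^{2i}$, where
$e^{2i-1}=e_{2i}$ and $e^{2i}=-e_{2i-1}$. Both sides are alternating in the
indices, and only unions of pairs $\{2i-1,2i\}$ contribute.

We have $R^2=-\theta^a\theta^bA_aA_b$ and
$R^4=\theta^a\theta^b\theta^c\theta^dA_aA_bA_cA_d$. Taking
$\phi_{ab}=\tr(A_aA_b)$ gives the first formula. Taking
$\psi_{abcd}=\tr(A_aA_bA_cA_d)$ and using (\ref{nested}) gives the factor
$u-w+u$, which is the second.

For the third take $\psi_{abcd}=\phi_{ab}\phi_{cd}$. As $\phi$ is skew by (c),
the factor is $\tau^2-2\phi_{ab}\phi^{ab}$. It remains to show
$\phi_{ab}\phi^{ab}=u$. By (c), (a) and (b), in this order,
$$\phi_{ab}=-\sigma(A_bA_ae_c,e^c)=-\sigma(A^cA_ce_a,e_b)=\sigma(Ce_a,e_b).$$
Hence $Ce_a=\phi_a{}^be_b$, and
$u=\phi_a{}^b\phi_b{}^a=-\phi_{ab}\phi^{ba}=\phi_{ab}\phi^{ab}$.\qed

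\bigskip

The next lemma is one instance of the IHX relation. The argument is the usual
one, cf.\ \cite{Kap} and \cite[\S2]{HS}.

\begin{lemma}\label{exact}---
The form $\tau$ is $\bar\partial$-closed, and $u+2w$ is $\bar\partial$-exact.
\end{lemma}

\prf Regard $A$ as the $(0,1)$-form $(y,z)\mapsto A(y)z$ with values in
$E={\rm Hom}(T\otimes T,T)$. The second Bianchi identity gives
$\bar\partial A=0$. Our contractions are holomorphic bundle maps, so
$\bar\partial\tau=0$.

Since $\nabla^2=\bar\partial\nabla^{1,0}+\nabla^{1,0}\bar\partial$, we also have
$\nabla^2A=\bar\partial(\nabla^{1,0}A)$. An endomorphism $B$ of $T$ acts on
$\mu\in E$ by $B\mu(y,z)-\mu(By,z)-\mu(y,Bz)$. Using $A(y)z=A(z)y$, we find
$\frac i{2\pi}(\nabla^2A)(e_b,e_c)=\theta^aZ_{abc}$ with
$$Z_{abc}=A_aA_be_c+A_cA_ae_b+A_bA_ae_c.$$
The two minus signs have disappeared because two one-forms were interchanged.
Thus $Z$ is $\bar\partial$-exact as a $(0,2)$-form with values in
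$T^*\otimes E$. As $A$ is $\bar\partial$-closed, the form
$\sigma(A^bA^aZ_{abc},e^c)$ is $\bar\partial$-exact too. Its three terms are
\begin{align*}
\sigma(A^bA^aA_aA_be_c,e^c)&=\tr(A^bA^aA_aA_b)=u
&&\mbox{by (b) and (\ref{nested})},\\
\sigma(A^bA^aA_cA_ae_b,e^c)&=\sigma(A^cA^aA_cA_ae_b,e^b)=w
&&\mbox{by (a) and (b)},\\
\sigma(A^bA^aA_bA_ae_c,e^c)&=\tr(A^bA^aA_bA_a)=w
&&\mbox{by (b)}.
\end{align*}
Their sum is $u+2w$.\qed

\bigskip

{\it Proof of Thm.\ \ref{identity}.} By Lemma \ref{algebra},
$$\Phi\,\sigma_{n-2}=\bigl(5\tau^2-2(u+2w)\bigr)\,\sigma_n.$$
Since $H^{0,2}(X)=\IC\bar\sigma$, the Dolbeault class of $\tau$ is
$\lambda\bar\sigma$ for some $\lambda\in\IC$. By Lemma \ref{exact} the class of
the bracket is $5\lambda^2\bar\sigma^2$. By Stokes' theorem, a
$\bar\partial$-exact $(0,2k)$-form has integral zero against
$\sigma_n\bar\sigma_{n-k}$. Finally, a closed form $\gamma$ of type $(2k,2k)$
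satisfies
$\int\gamma\,\alpha^{2n-2k}=(2n-2k)!\int\gamma\,\sigma_{n-k}\bar\sigma_{n-k}$.
Apply this to $\gamma=1$, $\tr R^2$ and $\Phi$, and put
$N=\int\sigma_n\bar\sigma_n$. With (\ref{cw}) we obtain
\begin{align*}
\textstyle\int_M\alpha^{2n}&=(2n)!\,N,\\
F_M(\alpha)&=-(2n-2)!\;n\lambda N,\\
\textstyle\int_M(9p_1^2-8p_2)\,\alpha^{2n-4}&=(2n-4)!\;5n(n-1)\lambda^2N.
\end{align*}
So both sides of the asserted equation equal
$5(2n-1)\bigl((2n-2)!\,n\lambda N\bigr)^2$.\qed

\begin{corollary}\label{bound}---
If $n\geq2$ and $\alpha$ is an integral K\"ahler class on $X$, then
$\int_M\alpha^{2n}\leq15\,F_M(\alpha)^2$.
\end{corollary}

\prf The right hand side in Thm.\ \ref{identity} is positive by (\ref{nonzero}),
and so is $\int_M\alpha^{2n}$. Hence the integer
$\int_M(9p_1^2-8p_2)\,\alpha^{2n-4}$ is at least one. Now use
$5(2n-1)\leq15(2n-3)$.\qed

\bigskip

{\bf Remark} --- The constants can be tested on the Hilbert scheme of two points
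on a K3 surface. There $c_2^2=828$ and $c_4=324$, so that
$9p_1^2-8p_2=4(7c_2^2-4c_4)=18000$. Moreover $\int\alpha^4=3q(\alpha)^2$ and
$F_M=-60q$. Both sides of the identity are $54000\,q(\alpha)^2$.


\section{Finiteness for fixed Pontrjagin polynomial}

\begin{theorem}\label{main}---
Fix $n\geq1$, an abelian group $H$ and a homogeneous polynomial $F$ of degree
$2n-2$ on $H$. The irreducible holomorphic symplectic manifolds $X=(M,I)$ of
complex dimension $2n$ with $(H^2(M,\IZ),F_M)\cong(H,F)$ form finitely many
deformation types. In particular, the compact hyperk\"ahler manifolds $M$ of
dimension $4n$ with $(H^2(M,\IZ),F_M)\cong(H,F)$ form finitely many
diffeomorphism types.
\end{theorem}

\prf We claim that there is a number $v$, depending only on $(n,H,F)$, such that
each of these $X$ has a deformation with an integral K\"ahler class $\alpha$
satisfying $\int_M\alpha^{2n}\leq v$.

Let $n\geq2$. For each $X$ choose an isomorphism as in the statement and use it
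to transport $q$ to $H$. By (\ref{Fq}) and unique factorization, any two forms
obtained in this way are proportional. They are primitive, so they agree up to
sign, and at most two forms occur. Each has three positive eigenvalues, so for
each of them we can fix an element of $H$ on which it is positive. Let $v$ be the
maximum of $15F^2$ on these one or two elements. For a given $X$, one of them
becomes K\"ahler on a deformation by Prop.\ \ref{kahler}. Its degree is at most
$v$ by Cor.\ \ref{bound}.

For $n=1$ the form $q$ is a positive multiple of the intersection form, which is
unimodular of rank ${\rm rk}\,H$. Unimodular lattices of a given rank form
finitely many isometry classes \cite[Ch.\ 9, Thm.\ 1.1]{C}. Fix a vector of
positive square in each class that occurs, and let $v$ be the largest of these
squares. The claim again follows from Prop.\ \ref{kahler}.

By Kodaira's embedding theorem, $\alpha$ is the class of an ample line bundle $L$
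on the deformed manifold. We have $K=0$ and $0<L^{2n}\leq v$, so Thm.\ \ref{km}
leaves finitely many deformation types. Every compact hyperk\"ahler manifold
underlies an irreducible holomorphic symplectic manifold, and deformation
equivalent manifolds are diffeomorphic. This gives the last assertion.\qed

\bigskip

A compact manifold $M$ determines $H^2(M,\IZ)$ and, up to the sign coming from the
orientation, the polynomial $F_M$. So the other theorem announced in the
introduction of \cite{H3} follows as well.

\begin{corollary}---
The irreducible holomorphic symplectic structures on a given compact manifold
form finitely many deformation types.\qed
\end{corollary}

{\bf Remark} --- The last section of \cite{H3} contains a variant in which the
quadratic form $\int_X\sqrt{{\rm td}(X)}\,\alpha^2$ is fixed in place of $F_M$. It
rests on Nieper's formula, and we do not reprove it.

\bigskip

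\end{document}
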